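\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Where Peierls dimerization is lost in the spin-1/2 molecular crystal model:\\ Roles of band asymmetry and Coulomb repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The half-filled molecular crystal chain with spin-1/2 electrons, quantum phonons and an on-site repulsion is treated at weak coupling by a functional integral calculation on the lattice. A cutoff-free, necessary and sufficient condition for Peierls dimerization is obtained. If the band lacks electron-hole symmetry, phonon fluctuations destroy the dimerization above a finite critical frequency and leave a metal. If the band is symmetric, a third-order calculation shows that the widely reported metal between the Peierls and Mott insulators is absent. A bond-ordered insulator separates them down to zero coupling. All phase boundaries are given explicitly and compared with earlier work.
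\end{abstract}
\maketitle

A half-filled chain with a classical lattice dimerizes at any electron-phonon coupling \cite{pei}. For spin-$\frac12$ electrons in the molecular crystal (MC) model \cite{hol}, Hirsch and Fradkin argued that this remains true at every nonzero ion mass \cite{hf}. Wu, Huang, and Sun concluded from a one-loop calculation that phonon fluctuations destroy the order at weak coupling \cite{whs}. Numerical work has supported them \cite{jzw}, and a recent analysis of the whole phase diagram assigns the weak-coupling region to a metal with a spin gap, the Luther-Emery liquid \cite{zhao}.

With an on-site repulsion $U$, this metal has been reported to separate the Peierls and Mott insulators \cite{tc,ch,fhj,bb}. The evidence is not unanimous. Two-cutoff scaling \cite{two} and one functional renormalization study \cite{tam} give a direct transition, and Monte Carlo data show dominant charge correlations \cite{gre}, whereas a stable metal requires dominant pairing. A narrow bond-order-wave (BOW) region was found above a finite coupling by one-loop renormalization \cite{bb}, and a BOW phase has since been identified by quantum Monte Carlo \cite{web}. Tezuka, Arita, and Aoki proposed that breaking electron-hole symmetry favors pairing, and observed this numerically \cite{taa}. The difficulty behind these disagreements is that, to first order in the interactions, the model lies exactly on the boundary between metal and Peierls insulator.

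Here we calculate the terms that decide between the two, for a general band and any phonon frequency. Second order gives the frequency above which an asymmetric band loses its dimerization. For a symmetric band the second-order term vanishes just where the intermediate metal has been reported. We show that the third-order term is minus the integral of a square, which excludes that metal. The strategy of computing corrected couplings before bosonizing is that of Tsuchiizu and Furusaki for the extended Hubbard chain \cite{tf}. Our results are controlled expansions combined with the standard continuum theory. They are not theorems of mathematical physics, and they do not cover the region where interactions, bandwidth and phonon frequency are all comparable.

The Hamiltonian is
\begin{align}
H={}&\sum_l\Big(\frac{p_l^2}{2M}+\frac{K}{2}u_l^2\Big)
+\sum_{k,s}\epsilon_k c^\dagger_{k,s}c_{k,s}\nonumber\\
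&+\sum_l\Big(\alpha u_l\rho_l+\frac U2\rho_l^2\Big),
\end{align}
where $\rho_l=\sum_s c^\dagger_{l,s}c_{l,s}-1$, $U\ge0$, and there is one electron per site. The phonon frequency is $\omega=\sqrt{K/M}$, the induced attraction is $W=\alpha^2/K$, and the dimerization is $\Delta=|\alpha\langle(-1)^lu_l\rangle|$.

The band $\epsilon_k$ is smooth and even. It is negative for $|k|<\pi/2$ and positive for $|k|>\pi/2$, with Fermi velocity $v>0$. We write $\epsilon=\epsilon_k$ and $\epsilon'=\epsilon_{k+\pi}$, and call the band symmetric if $\epsilon'=-\epsilon$. We assume that, away from the Fermi points,
\begin{equation}
(\epsilon+\epsilon')^2<4|\epsilon\epsilon'|. \label{mod}
\end{equation}
With first- and second-neighbor hoppings $t_0$ and $t'$, one has $\epsilon_k=-2t_0\cos k-4t'\cos^2k$, and Eq.~(\ref{mod}) means $|t'|<t_0/\sqrt8$. The model of Ref.~\cite{whs} is $t'=U=0$, with $\lambda=2W/\pi t_0$.

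In the functional integral we remove the phonons, which can be done exactly. At zero temperature this leaves the interaction $\frac12\sum_l\int V|\rho_l(\nu)|^2$, with
\begin{equation}
V=V_0+Wh,\quad V_0=U-W,\quad h=\frac{\nu^2}{\nu^2+\omega^2}.
\end{equation}
Here $\int$ stands for $\int d\nu/2\pi$, and from now on $\langle\cdots\rangle$ is an average over the Brillouin zone.

We let $U,W\to0$ at fixed band and fixed $\omega$, and integrate out the electron modes with $|\nu|>\Lambda$. We take $\Lambda$ proportional to a high power of the coupling. Irrelevant terms are then negligible at the orders kept, while the coupling times $\ln\Lambda$ remains small. The right and left movers $\psi_\pm$ interact through
\begin{equation}
g_1O^\dagger O+g_2n_+n_-+\tfrac12g_3(O^2+O^{\dagger2}),
\end{equation}
where $O=\sum_s\psi^\dagger_{+,s}\psi_{-,s}$ and $n_\pm=\sum_s\psi^\dagger_{\pm,s}\psi_{\pm,s}$. Define
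\begin{equation}
\delta_\pm=g_1-2g_2\pm g_3 .
\end{equation}

We use the following standard results \cite{gol}. With $\ell$ the logarithm of the length scale,
\begin{equation}
\frac{dg_1}{d\ell}=-\frac{g_1^2}{\pi v},\qquad
\frac{d\delta_\pm}{d\ell}=\mp\frac{g_3\delta_\pm}{\pi v}. \label{flow}
\end{equation}
There is a spin gap if and only if $g_1<0$. The chain is a metal if $\delta_+\ge0$ and $\delta_-\ge0$, with charge exponent $K_\rho=1+\sqrt{\delta_+\delta_-}/2\pi v$. Otherwise it has a charge gap whenever $g_3\ne0$, and the phase is
\begin{equation}
\begin{array}{ll}
\text{Peierls }(\Delta\neq0), & g_1<0,\ g_3<0,\\
\text{BOW }(\Delta=0), & g_1<0,\ g_3>0,\\
\text{Mott }(\Delta=0), & g_1>0,\ g_3>0.
\end{array} \label{phases}
\end{equation}
The line $g_3=0$, $\delta_+<0$ is a Gaussian critical line, with $K_\rho=1+\delta_+/2\pi v$.

Higher loops in Eq.~(\ref{flow}) do not move these boundaries, because each is fixed by a symmetry. For $g_1=0$ and $g_3=0$ the symmetries are separate spin rotations and separate phase rotations of $\psi_\pm$. For $\delta_\pm=0$ they are two versions of the charge SU(2) of the Hubbard model. The frequency cutoff and the interaction within one branch respect all four. The remaining couplings of spin to charge are irrelevant, and are negligible at the exponentially small spin gap. It is therefore enough to find the signs of $g_1$, $g_3$ and $\delta_\pm$.

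Let $G=(i\nu-\epsilon)^{-1}$ and $G'=(i\nu-\epsilon')^{-1}$. Through second order the vertices at the Fermi points and zero frequency are
\begin{subequations}\label{g}
\begin{align}
g_1&=V_0-\!\int\! V^2\langle GG^*+G^2\rangle-2V_0W\!\!\int\! h\langle GG'\rangle,\\
g_2&=V_0-\!\int\! V^2\langle GG^*+GG'\rangle-2V_0W\!\!\int\! h\langle G^2\rangle,\\
g_3&=V_0-\!\int\! V^2\langle GG'^*+GG'\rangle-2V_0W\!\!\int\! h\langle GG'\rangle,
\end{align}
\end{subequations}
with $|\nu|>\Lambda$. The two terms in $V^2$ are the ladder and the crossed ladder. The last term combines the two vertex corrections, of weight $2V_0V$, with the bubble, of weight $-2V_0^2$. The self-energy only shifts the chemical potential and rescales $v$ and all the $g_i$ by positive factors that are common to the three vertices.

Put $D=G-G'$. Shifting $k$ by $\pi$ gives $\langle D^2\rangle=2\langle G^2-GG'\rangle$ and $\langle|D|^2\rangle=2\langle GG^*-GG'^*\rangle$. We introduce
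\begin{subequations}
\begin{align}
A&=\langle({\rm Re}\,D)^2\rangle=\Big\langle\frac{(\epsilon-\epsilon')^2(\nu^2-\epsilon\epsilon')^2}{(\nu^2+\epsilon^2)^2(\nu^2+\epsilon'^2)^2}\Big\rangle,\\
B&=\langle({\rm Im}\,D)^2\rangle=\Big\langle\frac{(\epsilon-\epsilon')^2\,\nu^2(\epsilon+\epsilon')^2}{(\nu^2+\epsilon^2)^2(\nu^2+\epsilon'^2)^2}\Big\rangle,
\end{align}
\end{subequations}
and the moments $A_n=\int h^nA$ and $B_n=\int h^nB$. Since $\epsilon\epsilon'\le0$, Eq.~(\ref{mod}) implies $0\le B<A$. The function $B$ vanishes only for a symmetric band.

Equations (\ref{g}) now give $g_3-g_1=\int V^2A$ and $\delta_+=\int V^2B+2V_0W\int h(A-B)$, that is,
\begin{equation}
\delta_+=B_0V_0^2+2A_1WV_0+B_2W^2. \label{d2}
\end{equation}
At small $\nu$, $B$ is bounded and $A\simeq2/v|\nu|$. All three coefficients are therefore finite, and we can set $\Lambda=0$ in them. In particular,
\begin{equation}
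B_0=\Big\langle\frac{(\epsilon+\epsilon')^2}{4|\epsilon\epsilon'|\,|\epsilon-\epsilon'|}\Big\rangle , \label{B0}
\end{equation}
and for a symmetric band $A_1=\langle|\epsilon|/(|\epsilon|+\omega)^2\rangle$.

Both $g_1$ and $g_3$ have the sign of $V_0$ unless $V_0=O(W^2)$. In that window, up to $O(W^3)$,
\begin{equation}
g_1=V_0-YW^2,\qquad g_3=g_1+A_2W^2, \label{win}
\end{equation}
where
\begin{equation}
Y=2\int h^2\langle({\rm Re}\,G)^2\rangle=\frac12\Big\langle\frac{\epsilon^2}{(|\epsilon|+\omega)^3}\Big\rangle .
\end{equation}
For a symmetric band $A_2=2Y$ and $B=0$. Equation (\ref{d2}) is then only $O(W^3)$ inside the window, so the third-order diagrams are needed.

We therefore turn to third order for a symmetric band, where $G(\pi-k,-\nu)=-G(k,\nu)$. Reverse an electron line and replace $(k,\nu)$ by $(\pi-k,-\nu)$ along it. This fixes the Fermi points and all transfers, and changes the sign of each propagator. It follows that closed loops with an odd number of vertices cancel. The vertex numbers on the two open lines then have the same parity.

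Reversing one open line with $n$ vertices gives a factor $(-1)^{n-1}$. It maps the diagrams for $g_2$ to themselves and those for $g_1$ to those for $g_3$. Diagrams with even $n$ thus drop out of $g_2$ and of $g_1+g_3$, and
\begin{equation}
\delta_+=2(g_1-g_2)_{\text{odd }n}. \label{odd}
\end{equation}
Through third order there are two kinds of odd diagram. In the first, cutting a single interaction line separates the two electrons. That line carries zero frequency and supplies a factor $V_0$. In the second, the electrons exchange three interaction lines. Only this process survives at $V_0=0$.

Let the three lines carry $(q_i,\nu_i)$, with $\sum_i\nu_i=0$, and write $G_i=G(\frac\pi2+q_i,\nu_i)=R_i+iI_i$. A right mover that absorbs line $i$ first and line $j$ last contributes $-G_iG_j$ if it leaves as a right mover, and $G_iG_j^*$ if it leaves as a left mover. The emitting electron contributes the complex conjugates. Summing over all orderings,
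\begin{subequations}
\begin{align}
g_1^{(3)}&=\frac16\iint V_1V_2V_3\Big\langle\Big(\sum_{i\ne j}G_iG_j^*\Big)^2\Big\rangle_\pi,\\
g_2^{(3)}&=\frac16\iint V_1V_2V_3\Big\langle\Big|\sum_{i\ne j}G_iG_j\Big|^2\Big\rangle_0 .
\end{align}
\end{subequations}
Here $V_i=V(\nu_i)$ for $i=1,2,3$, the integrals run over two independent frequencies, and the subscript is the value of $\sum_iq_i$. The sums are
\begin{align}
\sum_{i\ne j}G_iG_j^*={}&2\sum_{i<j}(R_iR_j+I_iI_j),\nonumber\\
\sum_{i\ne j}G_iG_j={}&2\sum_{i<j}(R_iR_j-I_iI_j)+2i\sum_{i\ne j}R_iI_j .
\end{align}

Under $q_i\to q_i+\pi$, $R_i$ changes sign and $I_i$ does not. Every monomial in the two squares is either even in each $R_i$ or odd in exactly two of them. A monomial odd in $R_1$ and $R_2$ averages to zero, as one sees by shifting both $q_1$ and $q_3$ by $\pi$. An even monomial has the same average for $\sum_iq_i=0$ and $\pi$. The squares of the two real parts therefore cancel in $g_1^{(3)}-g_2^{(3)}$. The square of the imaginary part leaves $-4R_1^2(I_2+I_3)^2$ and its two cyclic permutations. With Eqs.~(\ref{d2}) and (\ref{odd}) we obtain
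\begin{gather}
\delta_+=2A_1WV_0-4XW^3, \label{d3}\\
X=\iint h_1h_2h_3\,\big\langle R_1^2(I_2+I_3)^2\big\rangle_0>0 , \label{X}
\end{gather}
where $h_i=h(\nu_i)$. For $|V_0|\lesssim W$ the omitted terms are of order $V_0W^2$ and $W^4$, up to logarithms. They are small compared with the first and second term of Eq.~(\ref{d3}), respectively. Hence $\delta_+<0$ for all $V_0\le0$.

A different expansion reaches strong coupling and checks Eq.~(\ref{d3}). Take $t'=0$ and $t_0/\omega\to0$ at fixed $\gamma=W/2\omega$, so that $W\gg t_0$. The Lang-Firsov transformation \cite{lf} replaces $U$ by $V_0$ and turns the hopping into $-t_0\sum_l(T_l\cos\varphi_l+J_l\sin\varphi_l)$. Here $T_l$ and $J_l$ are the Hermitian bond operators defined by $T_l-iJ_l=2\sum_sc^\dagger_{l+1,s}c_{l,s}$. The phases $\varphi_l$ are Gaussian with covariance $x_{lm}e^{-\omega|\tau|}$, where $x_{ll}=2\gamma$, $x_{l,l\pm1}=-\gamma$, and all other $x_{lm}$ vanish.

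First order in the hopping gives $\tilde t=t_0e^{-\gamma}$. Second order adds
\begin{align}
-\tilde t^{\,2}\sum_{l,m}\int_0^\infty\! d\tau\,\big\{&T_lT_m[\cosh(x_{lm}e^{-\omega\tau})-1]\nonumber\\
&+J_lJ_m\sinh(x_{lm}e^{-\omega\tau})\big\}.
\end{align}
For $|V_0|\ll\tilde t$ the polarons interact weakly. Near the Fermi points $T_l\simeq-2i(-1)^l(O-O^\dagger)$ and $J_l\simeq2(n_+-n_-)$. This gives $g_2=V_0+8C_o$ and
\begin{gather}
g_1=V_0-8C_e,\quad g_3=V_0+8C_e,\quad\delta_+=-16C_o,\label{LF}\\
C_{e,o}=\frac{\tilde t^{\,2}}{\omega}\sum_{\substack{n\ge2\\ n\ \rm even,\ odd}}\frac{(2^n-2)\gamma^n}{n\,n!}>0 .
\end{gather}

For small $\gamma$, $8C_e=t_0^2W^2/\omega^3$ and $16C_o=2t_0^2W^3/3\omega^4$. The first value agrees with Eq.~(\ref{win}), since $Y\to t_0^2/\omega^3$. For the second, we set $R_1\simeq-\epsilon/\nu_1^2$ and $I_2+I_3\simeq\nu_1/\nu_2\nu_3$ in Eq.~(\ref{X}), and find
\begin{equation}
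X\to2t_0^2\iint\prod_i\frac1{\nu_i^2+\omega^2}=\frac{t_0^2}{6\omega^4}.
\end{equation}
Thus $4XW^3=16C_o$, and the two independent calculations agree.

At exponentially low frequency, $W\ell_0\sim v$ with $\ell_0=\ln(v/\omega)$, the logarithms must be summed. We use two-cutoff scaling \cite{two}. Above $\omega$ the instantaneous couplings follow the Hubbard flow, $g^H_{1,3}=U/(1\pm U\ell/\pi v)$, on which $\delta_+=0$. The squared phonon vertex $\zeta$ at $q=\pi$ obeys $d\ln\zeta/d\ell=-(3g_1^H+g_3^H)/2\pi v$, with $\zeta(0)=1$. The attraction at $q=0$ stays $W$, while that at $q=\pi$ becomes
\begin{equation}
\tilde W=\frac{W\zeta(\ell_0)}{1-W\chi(\ell_0)},\qquad
\chi(\ell)=\frac2{\pi v}\int_0^\ell\zeta\,d\ell' .
\end{equation}
At $\ell_0$ we therefore have $\delta_+=2(W-\tilde W)$ and $\delta_-=2(W-g_3^H)$.

Suppose that $\delta_-\ge0$. Then, for $0<\ell<\ell_0$,
\begin{equation}
\frac{d}{d\ell}(\zeta+W\chi)=\frac{\zeta}{2\pi v}\,(4W-3g_1^H-g_3^H)>0 .
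\end{equation}
Hence $\zeta+W\chi>1$, so $\tilde W>W$ and $\delta_+<0$. There is no metal in this regime. If $g_3^H$ or $\tilde W$ diverges before $\ell_0$, one obtains the Mott or the adiabatic Peierls insulator. The crossovers in which $\omega$ is comparable to these gaps are not covered by the expansion.

We can now read off the phase diagram. Except where stated, $\omega$ is fixed as the couplings tend to zero.

(1) For an asymmetric band at $U=0$, Eq.~(\ref{d2}) becomes
\begin{equation}
\frac{\delta_+}{W^2}=\int(1-h)^2B-2\int h(A-B).
\end{equation}
Since $h$ decreases with $\omega$ and $A>B$, the right side increases strictly with $\omega$, from $-\infty$ to $B_0>0$. There is exactly one critical frequency $\omega_c$, given by
\begin{equation}
B_0+B_2(\omega_c)=2A_1(\omega_c).
\end{equation}
The chain is dimerized for $\omega<\omega_c$. For $\omega>\omega_c$ it is a Luther-Emery metal with $K_\rho>1$, so singlet pairing dominates. For small $t'$, Eq.~(\ref{B0}) gives $B_0\simeq2t'^2/\pi t_0^3$, while $A_1\simeq4t_0/\pi\omega^2$ and $B_2$ is negligible. Thus
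\begin{equation}
\omega_c\simeq2t_0^2/|t'| .
\end{equation}
The destruction proposed in Ref.~\cite{whs} therefore does occur for any asymmetry, however small. This also gives a sharp threshold for the tendency seen in Ref.~\cite{taa}.

(2) For an asymmetric band at general $U$, put $z=1-U/W$. The chain is dimerized if and only if
\begin{equation}
B_0z^2-2A_1z+B_2<0 . \label{crit}
\end{equation}
Because $B_2>0$, this fails near $z=0$, and a metal always intervenes before the Mott phase. By Eqs.~(\ref{d2}) and (\ref{win}), the metal gives way to the BOW phase at $\delta_-=0$, and the spin gap closes at $g_1=0$. These points are
\begin{equation}
U_b=U_s-(A_2-\tfrac12B_2)W^2,\quad U_s=W+YW^2 ,
\end{equation}
and $U_b<U_s$ because $B_2<A_2$.

Inside the region (\ref{crit}), the flow conserves $\mu^2=-\delta_+\delta_-\simeq2V_0\delta_+$. The combination $g=2g_2-g_1$ obeys $dg/d\ell=(g^2+\mu^2)/\pi v$ and starts at $V_0$, with $-V_0\gg\mu$. It reaches strong coupling at $\ell\simeq\pi^2v/\mu$, long after the spin gap has opened. Between the two scales the staggered density has dimension close to $\frac12$, so
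\begin{equation}
\ln(v/\Delta)\simeq\pi^2v/\sqrt{8V_0\delta_+}\ \propto W^{-3/2}. \label{op}
\end{equation}
For spin $\frac12$ at fixed $\omega$, this replaces Eq.~(23) of Ref.~\cite{whs}.

(3) For a symmetric band there is no metallic phase at any $U$. Indeed, $\delta_+<0$ for $V_0\le0$ by Eq.~(\ref{d3}), and $\delta_-=\delta_+-2g_3<0$ for $V_0>0$. As $U$ grows the phases are Peierls, BOW and Mott, with boundaries
\begin{equation}
U_{c,s}=W\mp\frac{W^2}{2}\Big\langle\frac{\epsilon^2}{(|\epsilon|+\omega)^3}\Big\rangle+O(W^3).
\end{equation}
The BOW phase of Refs.~\cite{bb,web} thus extends to zero coupling. The transition at $U_c$ is Gaussian, with
\begin{equation}
K_\rho=1-(A_1Y+2X)W^3/\pi v<1 .
\end{equation}
Umklapp scattering and the staggered density have dimensions $2K_\rho$ and $K_\rho/2$ there. The dimerization therefore vanishes as $(U_c-U)^{K_\rho/(4-4K_\rho)}$.

By Eq.~(\ref{LF}), the same sequence holds at strong coupling and high frequency near $U=W$, for every $\gamma$. In that limit $U_{c,s}=W\mp8C_e$ and $K_\rho=1-4C_o/\pi\tilde t$.

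(4) Weak asymmetry connects the two cases. An electron-hole transformation reverses $t'$, so $\delta_+$ is even in $t'$, and to leading order the term $B_2W^2$ is simply added to Eq.~(\ref{d3}). On the line $g_3=0$ this gives $\delta_+=B_2W^2-(2A_1Y+4X)W^3$. The intermediate metal exists only for
\begin{equation}
W<W^*=\frac{B_2}{2A_1Y+4X}\ \propto t'^2 .
\end{equation}
At $W^*$ the metal, the Peierls phase and the BOW phase meet. The metal shrinks to a point as $t'\to0$.

Result (3) contradicts the phase diagrams in which a metal of the nearest-neighbor model extends to zero coupling \cite{whs,zhao,ch,fhj,bb}. At $U=0$ it agrees with Hirsch and Fradkin. It differs from Refs.~\cite{two,tam} in that the Peierls-Mott transition is not direct. One-loop flows and small-momentum approximations cannot be expected to fix the sign of $\delta_+$, since $X$ is a two-loop quantity and $A_1$ and $B_n$ involve the whole band. Simulations face correlation lengths of order $\exp({\rm const}/W^{3/2})$ or larger, so a weakly coupled chain of accessible length will look metallic.

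In summary, we have obtained the weak-coupling phase diagram of the half-filled spin-$\frac12$ MC model with Coulomb repulsion, for any band obeying Eq.~(\ref{mod}) and any fixed phonon frequency. A metallic phase occurs if and only if the band lacks electron-hole symmetry, and Eq.~(\ref{crit}) then states when phonon fluctuations destroy the dimerization. For a symmetric band the dimerization is removed only by the repulsion, through a Gaussian transition into a bond-ordered insulator. Dominant pairing from fast intramolecular modes, as envisaged by Little \cite{lit}, therefore requires an asymmetric band in this model at half filling and weak coupling.

\end{document}
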